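\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}

\title[Bi-Lipschitz invariance of multiplicity and degree]
{A short proof of the bi-Lipschitz invariance of multiplicity and degree for complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Fern\'andez de Bobadilla, Fernandes and Sampaio that the multiplicity of a complex surface germ and the degree of a complex affine surface are outer bi-Lipschitz invariants (at the origin and at infinity, respectively). Both statements are proved at once, from textbook facts. A single branched covering provides the tangent cone and its relative multiplicities, and the latter are invariant because continuous maps preserve connectedness. The argument also gives the case of curves, and the equivalence of the local and global problems in every dimension.
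\end{abstract}

\maketitle

\section{Introduction}

We are concerned with recovering the multiplicity of a complex analytic germ, and the degree of a complex affine set, from the Euclidean distances between its points, known only up to a bounded factor. For germs this is a metric relative of Zariski's multiplicity question \cite{Z}. Fern\'andez de Bobadilla, Fernandes and Sampaio \cite{BFS} considered the following statements, for $d\geq 1$.

\begin{enumerate}[leftmargin=0pt]
\item[]{\bf \~A1($d$)} Outer bi-Lipschitz homeomorphic complex analytic germs of dimension $d$ have the same multiplicity.
\item[]{\bf A1($d$)} Complex affine algebraic sets of dimension $d$ which are outer bi-Lipschitz homeomorphic at infinity have the same degree.
\end{enumerate}

Statement \~A1(1) comes from the work of Pham and Teissier \cite{PT}, Fernandes \cite{F} and Neumann and Pichon \cite{NP1}, and normal surface germs were treated in \cite{NP2}. The main theorem of \cite{BFS} is that both statements hold for arbitrary surfaces. That paper also proves A1(1), and that the two statements are equivalent for each $d$. They fail for $d\geq 3$, by examples of Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV}.

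Nearly all the work in the known proof lies in a reduction to irreducible cones. For germs, the homeomorphism is extended to an ambient one and rescaled, and curve selection shows that the limit matches the tangent cones \cite{S}. The multiplicity is written as a weighted sum over the components of the cone, by the density formula of Kurdyka and Raby \cite{KR}. The weights, called relative multiplicities, are then compared by cutting the germs into Lipschitz sheets over sectors and estimating inner distances from above and below \cite{FS1}. Each step has to be done again at infinity \cite{FS2,LP,BFS}. See \cite{FS3} for a survey and \cite{S2} for a recent use of this reduction.

We prove the theorem for surfaces (Theorem \ref{surfaces}) without using any of these results, and obtain on the way the case of curves and the equivalence (Theorems \ref{curves} and \ref{equivalence}). We also pass through irreducible cones, but the reduction is simpler for two reasons.

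First, the dilations of the set form one analytic family, which is a branched covering of a domain in $\C^{d+1}$. This holds at the origin and at infinity alike, so nothing is proved twice. The convergence of the dilations to the tangent cone is the openness of this covering. The relative multiplicities are its local degrees, and the weighted sum formula says that the local degrees in a fibre add up to the number of sheets. No subanalytic geometry or density theory is needed.

Second, the comparison of relative multiplicities needs no inner metric. Near a general point of the cone a dilation of the set has $k$ connected components, and their images cannot meet more than $k$ components on the other side. This replaces the sectors, the Lipschitz bounds for the sheets and both length estimates. We do not extend the homeomorphism either. The Lipschitz hypothesis now serves only to give equicontinuity, so that the proof also applies to quasisymmetric maps of germs (Remark \ref{qs}).

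Several ingredients are borrowed. The family of dilations is the classical deformation to the tangent cone (see \cite[Chapter 5]{Fu}). The limit of rescaled homeomorphisms is Sampaio's \cite{S}. The description of relative multiplicities by connected components comes from \cite{KR}, and it is already read along a sequence of scales in \cite{FS1}, the closest earlier argument. The topological invariance of irreducible components appears in \cite{GL}. Finding the degree of a cone in the torsion of its cohomology is the key idea of \cite{BFS}; we only write it with the Gysin sequence in place of a spectral sequence.

Section \ref{prelim} lists the standard facts that we use and constructs the branched covering. Section \ref{main} contains the invariance theorems.

\section{Preliminaries}\label{prelim}

\subsection{Outer bi-Lipschitz homeomorphisms}

We treat two cases together. In the {\bf local case}, $X\subset\C^n$ is an analytic germ at $0$ and $\mu(X)$ is its multiplicity $m(X,0)$. In the {\bf global case}, $X\subset\C^n$ is an algebraic set and $\mu(X)=\deg X$ is the degree of its projective closure. All distances are Euclidean.

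\begin{definition}
Two germs $(X,0)$ and $(Y,0)$ are {\bf outer bi-Lipschitz homeomorphic} if there is a bi-Lipschitz bijection $\varphi$ between neighbourhoods of $0$ in $X$ and in $Y$, with $\varphi(0)=0$. Two algebraic sets are {\bf outer bi-Lipschitz homeomorphic at infinity} if there is a bi-Lipschitz bijection $\varphi$ between the complements of compact subsets of them.
\end{definition}

Let $d=\dim X\geq 1$. As usual, only the $d$-dimensional components of $X$ contribute to $\mu(X)$. Their union is the set of points where $X$ has local topological dimension $2d$, so it is preserved by $\varphi$. Hence we may and do assume that our sets have pure dimension $d$.

\subsection{Multiplicity, degree and branched coverings}

We use freely the basic theory of dimension and irreducible components of analytic sets \cite[Chapter 1]{C}, together with the following standard facts.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
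\item\label{A} \cite[\S\S 3.7, 10.1]{C}. Let $D\subset\C^e$ be a domain and let $A\subset D\times\C^q$ be an analytic subset of pure dimension $e$ whose projection to $D$ is proper. Then the projection is a {\bf branched covering}. It is open, has finite fibres, and is a locally biholomorphic covering with some number $N$ of sheets outside a proper analytic subset of $D$, the {\bf critical set}. Each point of $A$ has a positive {\bf local degree}, which depends only on the germ of the projection at that point. The local degrees in every fibre add up to $N$.

\item\label{B} \cite[\S\S 7, 11]{C}. There are a linear projection $\pi\colon\C^n\to\C^d$ and $c>0$ such that
$$\|z\|\leq c\|\pi(z)\|\ \text{ (local case)},\qquad \|z\|\leq c(\|\pi(z)\|+1)\ \text{ (global case)}$$
for $z\in X$. For every such $\pi$, the branched covering $\pi\colon X\to B$ has $\mu(X)$ sheets. Here $B=\C^d$ in the global case. In the local case $B$ is a small ball centred at $0$, and $X$ is a representative closed in $\pi^{-1}(B)$.

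\item\label{HW} \cite[Chapter IV]{HW}. In a connected topological manifold of dimension $2d$, the complement of a subset of topological dimension at most $2d-2$ is connected and dense.
\end{enumerate}

\subsection{Tangent cones and relative multiplicities}

Fix $\pi$ as in \ref{B}, and coordinates in which it is the first projection of $\C^d\times\C^{n-d}$. For $s\in\C^*$ put
$$X_s=s^{-1}X\ \text{ (local case)},\qquad X_s=sX\ \text{ (global case)}.$$
Let $\Pi(z,s)=(\pi(z),s)$ and $D=\{(x,s)\in\C^d\times\C: sx\in B\}$, a domain containing $\C^d\times\{0\}$. Let $\XX$ be the closure in $\Pi^{-1}(D)$ of
$$\{(z,s): s\neq0,\ z\in X_s\}\cong X\times\C^*.$$
In the local case $\XX$ is the union of the irreducible components of $\{(z,s):sz\in X\}$ not contained in $\{s=0\}$. In the global case it is the affine cone over the projective closure of $X$. So $\XX$ is analytic, of pure dimension $d+1$. By \ref{B}, $\|z\|\leq c(\|\pi(z)\|+|s|)$ on $\XX$, and therefore
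$$\Pi\colon\XX\to D\ \text{ is a branched covering with $\mu(X)$ sheets.}$$

The {\bf tangent cone} of $X$ (at the origin or at infinity) is $T=\{v:(v,0)\in\XX\}$. It has pure dimension $d$, since $s$ does not vanish identically on any component of $\XX$. It is stable under $\C^*$, which permutes the sets $X_s$. So $T$ and its irreducible components $T_1,\dots,T_r$ are algebraic cones, by Chow's theorem. As $\XX$ is closed and $\Pi|_{\XX}$ is open, for $s\to0$ we have:
\begin{equation}\label{limit}
\begin{gathered}
\text{points $p_s\in X_s$ can accumulate only on $T$, and}\\
\text{every $v\in T$ is the limit of some points $p_s(v)\in X_s$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{sheets}
There are positive integers $k_1,\dots,k_r$ with
\begin{equation}\label{sum}
\mu(X)=\sum_{j=1}^r k_j\deg T_j,
\end{equation}
and an analytic set $\Sigma\subset T$ of dimension less than $d$, containing the singular locus of $T$, with the following property. Each $v\in T_j\setminus\Sigma$ has arbitrarily small open neighbourhoods $U\subset\C^n$ such that, for small $s\neq0$, the set $X_s\cap U$ has exactly $k_j$ connected components, and their distances to $v$ all tend to $0$ with $s$.
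\end{proposition}

The $k_j$ are the {\bf relative multiplicities} of $X$.

\begin{proof}
Let $k(v)$ be the local degree of $\Pi|_{\XX}$ at $(v,0)$. Let $\sigma$ be the union of the irreducible components of the critical set of $\Pi|_{\XX}$ not contained in $\{s=0\}$. Then $\{x:(x,0)\in\sigma\}$ has dimension less than $d$. Let $\Delta\subset\C^d$ be its union with the critical set of $\pi|_T$, and put $\Sigma=T\cap\pi^{-1}(\Delta)$.

Take $v\in T\setminus\Sigma$ and $x=\pi(v)$. There are arbitrarily small products of open balls $U=V\times W$, centred at $v$, such that $\overline V$ misses $\Delta$ and $T\cap\overline U$ is the graph of a map $\overline V\to W$. By compactness, for a small disc $E\subset\C$ centred at $0$ we have $\overline V\times E\subset D\setminus\sigma$, and $\XX$ misses $\overline V\times\partial W\times E$. Hence
$$\Pi\colon\XX\cap(U\times E)\to V\times E$$
is proper. So it is a branched covering, say with $N$ sheets, and it is unbranched where $s\neq0$.

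For $u\in T\cap U$, the point $(u,0)$ is alone in its fibre of this covering, so $k(u)=N$. Thus $k$ is locally constant on $T\setminus\Sigma$, and it takes a single value $k_j$ on the connected set $T_j\setminus\Sigma$. By \ref{B}, $T_j$ has $\deg T_j$ points over $x$. Adding the local degrees of $\Pi|_{\XX}$ over $(x,0)$ gives \eqref{sum}.

For $s\in E\setminus\{0\}$, the set $X_s\cap U$ is an unbranched covering of the ball $V$, so its components are $k(v)$ graphs over $V$. Their points over $x$ tend to $v$ by \eqref{limit}, because $v$ is the only point of $T\cap\overline U$ over $x$.
\end{proof}

\section{Main results}\label{main}

For a second set $Y\subset\C^m$, we denote the corresponding objects by $Y_s$, $T'$, $T'_j$, $k'_j$ and $\Sigma'$.

\begin{theorem}\label{reduction}
Let $X$ and $Y$ have pure dimension $d$ and be outer bi-Lipschitz homeomorphic, as analytic germs or as algebraic sets at infinity. Then there is a bi-Lipschitz homeomorphism $\psi\colon T\to T'$ with $\psi(0)=0$ such that, for a suitable numbering of the components, $\psi(T_j)=T'_j$ and $k_j=k'_j$ for all $j$. In particular,
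\begin{equation}\label{both}
\mu(X)=\sum_j k_j\deg T_j\qquad\text{and}\qquad\mu(Y)=\sum_j k_j\deg\psi(T_j).
\end{equation}
\end{theorem}

\begin{proof}
{\it The map $\psi$.} Choose $L$ such that the given homeomorphism $\varphi$ and its inverse are $L$-Lipschitz, and $L^{-1}\|z\|\leq\|\varphi(z)\|\leq L\|z\|$. (In the global case the last inequalities hold after discarding a bounded set and increasing $L$: compare $\varphi(z)$ with the value of $\varphi$ at one fixed point.) Conjugating $\varphi$ by the dilations gives maps $\varphi_s$, from part of $X_s$ onto part of $Y_s$, with the same bounds. Given a compact set not containing the origin, $\varphi_s$ is defined at all its points in $X_s$ once $s$ is small. The same holds for $\varphi_s^{-1}$ and $Y_s$.

For $v\in T\setminus\{0\}$ take $p_s(v)$ as in \eqref{limit}. The points $\varphi_s(p_s(v))$ stay bounded as $s\to0$. By a diagonal argument there is a sequence of values $s\to0$, to which we restrict from now on, such that
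$$\psi(v)=\lim\varphi_s(p_s(v))$$
exists for $v$ in a countable dense subset of $T\setminus\{0\}$. Since all the $\varphi_s$ are $L$-Lipschitz, the limit then exists for every $v\in T\setminus\{0\}$. It lies in $T'$ by \eqref{limit}. Put $\psi(0)=0$. The bounds pass to the limit, so $\psi$ is a bi-Lipschitz embedding. Moreover, $\|\varphi_s(p_s)-\varphi_s(p_s(v))\|$ and $\|p_s-p_s(v)\|$ agree up to a factor $L$, for any $p_s$ in the domain of $\varphi_s$. So, for $v\neq0$ and along any subsequence,
\begin{equation}\label{iff}
p_s\to v\quad\Longleftrightarrow\quad\varphi_s(p_s)\to\psi(v).
\end{equation}
Given $w\in T'\setminus\{0\}$, take $q_s\in Y_s$ tending to $w$. A subsequence of $\varphi_s^{-1}(q_s)$ tends to some $v\in T\setminus\{0\}$, and $\psi(v)=w$ by \eqref{iff}. Thus $\psi$ is onto.

\smallskip
{\it The components.} The set $\psi^{-1}(\Sigma')$ has topological dimension at most $2d-2$. By \ref{HW}, applied to the manifold $T_j\setminus\Sigma$, the set
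$$\Omega_j=T_j\setminus(\Sigma\cup\psi^{-1}(\Sigma'))$$
is connected and dense in $T_j$. Its image lies in $T'\setminus\Sigma'$, whose connected components are the sets $T'_i\setminus\Sigma'$. So $\psi$ maps each $T_j$ into some $T'_i$. Likewise $\psi^{-1}$ maps each $T'_i$ into some $T_j$. No irreducible component contains another, so we may number them in such a way that $\psi(T_j)=T'_j$.

\smallskip
{\it The relative multiplicities.} Take $v\in\Omega_j\setminus\{0\}$, and let $U$ and $U'$ be neighbourhoods of $v$ and $w=\psi(v)$ given by Proposition \ref{sheets}. The set $\varphi_s(X_s\cap U)$ lies within distance $L\operatorname{diam}U$ of $\varphi_s(p_s(v))$, which tends to $w$. So, choosing first $U'$ and then $U$ small enough, we have for small $s$ a continuous map
$$\varphi_s\colon X_s\cap U\to Y_s\cap U'.$$
Each of the $k'_j$ connected components of the target contains a point tending to $w$. The preimage of that point tends to $v$ by \eqref{iff}, so it lies in $U$ for small $s$. Thus the image of a space with $k_j$ connected components meets all $k'_j$ components of the target, and $k'_j\leq k_j$. The same argument for $\varphi_s^{-1}$ gives $k_j\leq k'_j$. Now \eqref{both} follows from \eqref{sum}.
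\end{proof}

\subsection{Invariance of multiplicity and degree}

By \eqref{both}, it only remains to compare the degrees of $T_j$ and $\psi(T_j)$.

\begin{theorem}\label{curves}
Statements {\rm \~A1(1)} and {\rm A1(1)} hold.
\end{theorem}

\begin{proof}
An irreducible cone of dimension one is a line, so all the degrees in the sums \eqref{both} equal $1$.
\end{proof}

\begin{theorem}\label{equivalence}
For every $d\geq1$, statements {\rm \~A1($d$)} and {\rm A1($d$)} are equivalent.
\end{theorem}

\begin{proof}
The degree of a cone equals its multiplicity at the vertex, by \ref{B}. So either statement implies that $\deg T_j=\deg\psi(T_j)$ in Theorem \ref{reduction}, in both the local and the global case. By \eqref{both}, this implies both statements.
\end{proof}

\begin{theorem}\label{surfaces}
Let $X\subset\C^n$ and $Y\subset\C^m$ have complex dimension two.
\begin{itemize}
\item[(1)] If they are outer bi-Lipschitz homeomorphic analytic germs at $0$, then $m(X,0)=m(Y,0)$.
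\item[(2)] If they are algebraic sets, outer bi-Lipschitz homeomorphic at infinity, then $\deg X=\deg Y$.
\end{itemize}
\end{theorem}

\begin{proof}
Following \cite{BFS}, we show that the degree of an irreducible two-dimensional algebraic cone $S$ is the order of the torsion subgroup of $H^2(S\setminus\{0\};\Z)$.

Let $\Gamma$ be the projective curve defined by $S$. Then $S\setminus\{0\}$ is the complement of the zero section in the line bundle $\mathcal O(-1)|_\Gamma$. If $e$ is the Euler class of this bundle, we have the exact Gysin sequence \cite[Theorem 12.2]{MS}
$$H^0(\Gamma;\Z)\xrightarrow{\ \cup e\ }H^2(\Gamma;\Z)\longrightarrow H^2(S\setminus\{0\};\Z)\longrightarrow H^1(\Gamma;\Z).$$
The curve $\Gamma$ is obtained from a compact connected Riemann surface by identifications among finitely many points. So evaluation on the fundamental class identifies $H^2(\Gamma;\Z)$ with $\Z$, and $e$ with $-\deg S$. The cokernel of the first arrow is therefore $\Z/(\deg S)\Z$. It is the whole torsion subgroup of $H^2(S\setminus\{0\};\Z)$, because $H^1(\Gamma;\Z)=\operatorname{Hom}(H_1(\Gamma;\Z),\Z)$ is torsion free.

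In Theorem \ref{reduction}, $T_j\setminus\{0\}$ is homeomorphic to $\psi(T_j)\setminus\{0\}$. Hence $\deg T_j=\deg\psi(T_j)$ for all $j$, and \eqref{both} gives (1) and (2).
\end{proof}

\begin{remark}\label{qs}
Part (1) remains true for a homeomorphism of germs $\varphi$ which is only {\bf quasisymmetric}. This means that, for some homeomorphism $\eta$ of $[0,\infty)$,
$$\|\varphi(a)-\varphi(b)\|\leq\eta\Big(\frac{\|a-b\|}{\|a-c\|}\Big)\|\varphi(a)-\varphi(c)\|\qquad\text{whenever } a\neq c.$$
The inverse is then quasisymmetric too, with the function $t\mapsto1/\eta^{-1}(1/t)$. Choose $a_s\in X_s$ tending to a unit vector, and put $\rho=\|\varphi(sa_s)\|$ and $\varphi_s(z)=\varphi(sz)/\rho\in Y_\rho$. Then $\rho\to0$, and
$$\|\varphi_s(z)\|\leq\eta\Big(\frac{\|z\|}{\|a_s\|}\Big),\qquad
\|\varphi_s(z)-\varphi_s(z')\|\leq\eta\Big(\frac{2\|z-z'\|}{\|a_s\|}\Big)\big(1+\|\varphi_s(z)\|\big).$$
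For the second inequality, take as $c$ whichever of $0$ and $a_s$ is farther from $z$. Similar bounds hold for the inverses. So the maps $\varphi_s^{\pm1}$ fix $0$ and, on each bounded set, have a common bound and a common modulus of continuity. With these in place of $L$, the proof of Theorem \ref{reduction} gives a homeomorphism $\psi$ which fixes $0$, matches the components and satisfies \eqref{both}. The proof of Theorem \ref{surfaces} needs nothing more.
\end{remark}

\end{document}
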